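# The weights of the Markov trace of type B from one partial fraction expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Orellana's formula for the weights of the Markov trace on the Hecke algebra of type $B$. The weights are ratios of Vandermonde products. The three defining properties of the trace follow from one partial fraction expansion, read at $0$, at its zeros, and at $\infty$. The only representation theory used is the branching rule together with the eigenvalues of the Jucys–Murphy elements.

## 1. The theorem

Let $K=\mathbb C(q,Q)$. More generally, $K$ may be any field with nonzero elements $q,Q$ such that $q$ is not a root of unity and $-Q\notin q^{\mathbb Z}$. The other semisimple complex specializations are treated in §4.2. Put $[m]=1+q+\dots+q^{m-1}$.

The Hecke algebra $H_n$ of type $B_n$ has generators $t,g_1,\dots,g_{n-1}$ and relations
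$$g_ig_{i+1}g_i=g_{i+1}g_ig_{i+1},\qquad g_ig_j=g_jg_i\ \ (|i-j|>1),\qquad g_i^2=(q-1)g_i+q,$$
$$tg_1tg_1=g_1tg_1t,\qquad tg_i=g_it\ \ (i>1),\qquad t^2=(Q-1)t+Q .$$
We have $K=H_0\subset H_1\subset\cdots$. For $n\ge0$, define two elements of $H_{n+1}$:
$$t'_n=g_n\cdots g_1\,t\,g_1^{-1}\cdots g_n^{-1},\qquad L_{n+1}=q^{-n}g_n\cdots g_1\,t\,g_1\cdots g_n .$$
By the braid relations, the Jucys–Murphy element $L_{n+1}$ commutes with $H_n$.

**Markov traces.** A trace $\tau$ on $H_N$ is a *Markov trace with parameters* $(z,y)$ if
$$\tau(1)=1,\qquad \tau(hg_n)=z\,\tau(h)\quad(h\in H_n,\ 1\le n<N),\qquad \tau(t'_0\cdots t'_{k-1})=y^k\quad(1\le k\le N).$$
A Markov trace on $\bigcup_N H_N$ is one whose restriction to every $H_N$ is Markov. There is at most one Markov trace with given parameters (Geck–Lambropoulou [GL, Theorem 4.3]). This uses only the defining relations, and we reprove it in the Appendix.

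**Characters.** Let $\lambda=(\alpha,\beta)$ be a pair of partitions, of total size $|\lambda|$. The box in row $i$ and column $j$ has *content* $c=Qq^{j-i}$ if it lies in $\alpha$, and $c=-q^{j-i}$ if it lies in $\beta$. Write $\lambda\to\mu$ if $\mu$ is obtained from $\lambda$ by adding one box, denoted $\mu/\lambda$. We use the following standard fact [H, AK, Ra], which fixes the labelling of the characters and does not involve Markov traces.

> **Branching rule.** The algebra $H_n$ is split semisimple, with simple modules $V_\lambda$ and characters $\chi_\lambda$ indexed by the pairs $\lambda$ of size $n$. If $|\mu|=n+1$, then $V_\mu=\bigoplus_{\lambda\to\mu}V_\lambda$ as an $H_n$-module, and $L_{n+1}$ acts on the summand $V_\lambda$ as the scalar $c(\mu/\lambda)$.

**The weights.** Fix integers $r_1,r_2\ge0$ with $r=r_1+r_2\ge1$. Call $\lambda=(\alpha,\beta)$ *admissible* if $\alpha$ has at most $r_1$ rows and $\beta$ has at most $r_2$ rows. Write $n(\alpha)=\sum_i(i-1)\alpha_i$. For admissible $\lambda$ put
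$$W_\lambda=\frac{q^{n(\alpha)+n(\beta)}}{[r]^{|\lambda|}}
\prod_{1\le i<j\le r_1}\frac{1-q^{\alpha_i-\alpha_j+j-i}}{1-q^{j-i}}
\prod_{1\le i<j\le r_2}\frac{1-q^{\beta_i-\beta_j+j-i}}{1-q^{j-i}}
\prod_{i=1}^{r_1}\prod_{j=1}^{r_2}\frac{Qq^{\alpha_i-i}+q^{\beta_j-j}}{Qq^{-i}+q^{-j}}. \tag{1}$$
Put $W_\lambda=0$ for all other $\lambda$.

**Theorem 1** (Orellana [O], Theorem 5.5 of the arXiv version). *Let*
$$z=\frac{q^r(1-q)}{1-q^r},\qquad y=\frac{(Qq^{r_2}+1)(1-q^{r_1})}{1-q^r}-1 .$$
*For every $N$, the Markov trace on $H_N$ with parameters $(z,y)$ exists and equals $\sum_{|\lambda|=N}W_\lambda\chi_\lambda$.*

## 2. Earlier proofs, and what is new

The earlier approaches known to me are of four kinds.

1. **Reduction to type A.** Orellana [O] specializes $Q=-q^{r_1+m}$, maps $H_n$ into a corner of a large Hecke algebra of type $A$, and proves that the map is onto. She then uses Wenzl's weight formula in type $A$ [W], Littlewood–Richardson rules and the Jones basic construction, and finally interpolates in $Q$. Iancu [I] treated arbitrary $(z,y)$. Geck, Iancu and Malle [GIM] extended the specialization method to Ariki–Koike algebras; see also Rui [Ru].

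2. **Quantum traces.** Orellana and Ram [OR] obtain such weights as ratios of quantum dimensions. This uses $R$-matrices and the representation theory of quantum groups. It gives special values of $Q$, from which one must interpolate.

3. **Central elements.** Tolmachov and Zhylinskyi [TZ] give a simple construction of the Markov trace by pairing with a symmetric polynomial in the Jucys–Murphy elements. To deduce the weights, one also needs the generic degrees of type $B$. These are themselves the case $z=y=0$ of the weight problem.

4. **Idempotents.** In type $A$, Isaev and Ogievetsky [IO] (see also [IMO]) start from relative traces $H_{n+1}\to H_n$. They solve a recursion for the relative trace of $(u-L_{n+1})^{-1}$ and take residues, which are then identified with hook products. Ogievetsky and Poulain d'Andecy [OP] construct relative traces for cyclotomic algebras, and use a fusion formula to find the weights when the Markov parameter is $0$.

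**What is new** is the proof in §3. The Markov conditions reduce to three linear equations on the weights, and for the weights (1) these are three evaluations of the same elementary identity.

The proof uses no previously known weight formula or generic degree, and it does not assume that the trace or any relative trace exists. It needs no auxiliary algebra, symmetric functions, idempotent formula or interpolation in the parameters. It works for all $r_1,r_2,N$ at once, and the case $r_2=0$ reproves Wenzl's formula. The weights for arbitrary $(z,y)$ follow in a few more lines (§4.1).

The ingredients are classical. The expansion (5) below is familiar from Hall–Littlewood theory [M, III.2]. Encoding the growth of a Young diagram by partial fractions is an idea of Kerov; see [K] for the $q$-deformed growth process and its link with Hecke algebras. The type $A$ form of our rational function occurs in [IO, IMO]. Like Orellana, we start from the weights and verify the Markov conditions.

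## 3. Proof of Theorem 1

### 3.1. Three linear conditions

Since $qL_{n+1}=g_nL_ng_n$, the quadratic relation for $g_n$ gives, for $n\ge1$,
$$g_nL_{n+1}-L_ng_n=(q-1)L_{n+1} \tag{2}$$
and $L_{n+1}=g_nL_ng_n^{-1}+(1-q^{-1})g_nL_n$. Iterating the second relation gives
$$L_{n+1}=t'_n+(1-q^{-1})\sum_{k=1}^n v_k^{-1}g_nv_k\,L_k,\qquad v_k=g_{n-1}\cdots g_k\in H_n,\quad v_n=1. \tag{3}$$
Indeed, (3) holds for $n=0$. The induction step uses only that $g_n$ commutes with $H_{n-1}$ and that $g_ng_{n-1}g_n^{-1}=g_{n-1}^{-1}g_ng_{n-1}$.

Let $s(\lambda)$ be the sum of the contents of the boxes of $\lambda$. An addable box and a removable box of a partition never lie on the same diagonal, so the denominators in (B) below are nonzero.

**Lemma 2.** *Let $z,y\in K$ be arbitrary, and let $w_\lambda\in K$ be given for $|\lambda|\le N$, with $w_\emptyset=1$. Suppose the following hold whenever $|\lambda|<N$, where the sums run over all $\mu$ with $\lambda\to\mu$, and $b=c(\mu/\lambda)$:*
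$$\sum_\mu w_\mu=w_\lambda, \tag{A}$$
$$\sum_\mu w_\mu\,\frac{(q-1)b}{b-a}=z\,w_\lambda\quad\text{for each content $a$ of a removable box of }\lambda, \tag{B}$$
$$\sum_\mu w_\mu\, b=\bigl(y+(1-q^{-1})\,z\,s(\lambda)\bigr)w_\lambda. \tag{C}$$
*Then $\tau=\sum_{|\lambda|=N}w_\lambda\chi_\lambda$ is the Markov trace on $H_N$ with parameters $(z,y)$.*

*Proof.* Clearly $\tau$ is a trace. By (A) and the branching rule, its restriction to $H_n$ is $\sum_{|\lambda|=n}w_\lambda\chi_\lambda$ for each $n\le N$. In particular $\tau(1)=1$. Now let $n<N$ and $h\in H_n$.

Suppose $n\geq1$. For $\lambda\to\mu$ with $|\lambda|=n$, let $G_{\lambda\mu}\in\operatorname{End}V_\lambda$ be the diagonal block of $g_n$ at the summand $V_\lambda$ of $V_\mu$. The corresponding block of (2) is $(b-L_n)G_{\lambda\mu}=(q-1)b$. By the branching rule, $L_n$ is diagonalizable on $V_\lambda$, and its eigenvalues are the contents of the removable boxes of $\lambda$. Hence
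$$G_{\lambda\mu}=(q-1)\,b\,(b-L_n)^{-1},$$
and (B) says that $\sum_\mu w_\mu G_{\lambda\mu}=zw_\lambda\cdot\mathrm{id}$. Since $h$ is block diagonal,
$$\tau(hg_n)=\sum_{|\lambda|=n}\ \sum_{\mu:\,\lambda\to\mu}w_\mu\operatorname{Tr}_{V_\lambda}(hG_{\lambda\mu})=z\,\tau(h).$$

Next let $n\ge0$. By the branching rule, $L_1+\dots+L_n$ acts on $V_\lambda$ as $s(\lambda)$. So (C) gives
$$\tau(hL_{n+1})=y\,\tau(h)+(1-q^{-1})\,z\sum_{k=1}^n\tau(hL_k).$$
On the other hand, $\tau(hv_k^{-1}g_nv_kL_k)=\tau(v_kL_khv_k^{-1}g_n)=z\,\tau(hL_k)$ by the previous paragraph. So (3) gives
$$\tau(hL_{n+1})=\tau(ht'_n)+(1-q^{-1})\,z\sum_{k=1}^n\tau(hL_k).$$
Thus $\tau(ht'_n)=y\,\tau(h)$, and by induction $\tau(t'_0\cdots t'_{k-1})=y^k$. ∎

### 3.2. One partial fraction expansion

We check (A), (B) and (C) for $w=W$. Since $[r]=[r_1]+q^{r_1}[r_2]$, the parameters of Theorem 1 are
$$z=\frac{q^r}{[r]},\qquad y=\frac{Qq^{r_2}[r_1]-q^{r_1}[r_2]}{[r]} .$$
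If $\lambda$ is not admissible, neither is any $\mu$ with $\lambda\to\mu$, and all three conditions read $0=0$.

Let $\lambda=(\alpha,\beta)$ be admissible. Number its rows $1,\dots,r$, empty rows included, taking the $r_1$ rows of $\alpha$ first. Let $x_i=x_i(\lambda)$ be the content of the first vacant position in row $i$:
$$x_i=Qq^{\alpha_i-i+1}\quad(1\le i\le r_1),\qquad x_{r_1+j}=-q^{\beta_j-j+1}\quad(1\le j\le r_2).$$
These $r$ elements are distinct and nonzero, and (1) says exactly that
$$W_\lambda=[r]^{-|\lambda|}\prod_{1\le i<j\le r}\frac{x_i(\lambda)-x_j(\lambda)}{x_i(\emptyset)-x_j(\emptyset)}. \tag{4}$$
Indeed, a pair $i<j\le r_1$ contributes $q^{\alpha_j}(1-q^{\alpha_i-\alpha_j+j-i})/(1-q^{j-i})$, and the factors $q^{\alpha_j}$ multiply to $q^{n(\alpha)}$. The same holds for $\beta$. The mixed pairs give the last product in (1).

Put
$$p_i=\frac1{[r]}\prod_{j\ne i}\frac{qx_i-x_j}{x_i-x_j}.$$
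If a box can be added to row $i$, it has content $x_i$, and adding it replaces $x_i$ by $qx_i$. By (4), the resulting $\mu$ has $W_\mu=p_iW_\lambda$. If no box can be added to row $i$, then $qx_i=x_{i-1}$ and $p_i=0$. Any other $\mu$ with $\lambda\to\mu$ is inadmissible and has $W_\mu=0$. In (A)–(C) we may therefore sum over $i=1,\dots,r$, with $p_iW_\lambda$ in place of $w_\mu$ and $x_i$ in place of $b$.

Comparing residues and the value at infinity gives the partial fraction expansion
$$F_\lambda(u):=\frac1{[r]}\prod_{j=1}^r\frac{qu-x_j}{u-x_j}\;=\;z+(q-1)\sum_{i=1}^r\frac{p_i\,x_i}{u-x_i}. \tag{5}$$

**At $u=0$.** We get $1/[r]=z-(q-1)\sum_ip_i$. Hence $\sum_ip_i=1$, which is (A).

**At $u=a$,** the content of a removable box in row $k$. Here $qa=x_k$. Also $a$ is none of the $x_j$, because the row below a removable box is strictly shorter. Hence $F_\lambda(a)=0$, that is,
$$\sum_i p_i\,\frac{(q-1)x_i}{x_i-a}=z .$$
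This is (B).

**At $u=\infty$.** The coefficients of $u^{-1}$ give $z(1-q^{-1})\sum_jx_j=(q-1)\sum_ip_ix_i$. Adding a box of content $c$ increases $\sum_jx_j$ by $(q-1)c$, and $\sum_jx_j(\emptyset)=Qq^{1-r_1}[r_1]-q^{1-r_2}[r_2]$. Therefore
$$\sum_ip_ix_i=\frac zq\Bigl(Qq^{1-r_1}[r_1]-q^{1-r_2}[r_2]+(q-1)s(\lambda)\Bigr)=y+(1-q^{-1})\,z\,s(\lambda).$$
This is (C).

Since $W_\emptyset=1$, Lemma 2 proves Theorem 1. ∎

## 4. Complements

### 4.1. Arbitrary parameters

The weights for arbitrary parameters were first determined in [I, GIM]. They come from the same expansion.

**Theorem 3.** *Let $\zeta,\eta\in K$ and choose $r_1,r_2\ge N\geq 1$. Put*
$$\rho(u)=[r]\;\frac{\zeta(u-Q)(u+1)+(q-1)(\eta u+Q)}{(q^{r_1}u-Q)(q^{r_2}u+1)} .$$
*The Markov trace on $H_N$ with parameters $(\zeta,\eta)$ exists, and its weights are*
$$w_\lambda=W_\lambda\prod_{\square\in\lambda}\rho\bigl(c(\square)\bigr).$$

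*Proof.* The function $\rho$ is regular at $0$ and at the content of every position in our $r$ rows. Let $|\lambda|<N$. Rows $r_1$ and $r$ of $\lambda$ are empty, so the factors $qu-x_{r_1}$ and $qu-x_r$ of $F_\lambda$ cancel the denominator of $\rho$. Thus $\rho F_\lambda$ has at most simple poles at the $x_i$ and no others, and (5) gives
$$\rho(u)F_\lambda(u)=\zeta+(q-1)\sum_i\frac{p_i\,\rho(x_i)\,x_i}{u-x_i}.$$
Adding a box to row $i$ multiplies $w_\lambda$ by $p_i\rho(x_i)$. Setting $u=a$ gives (B) as before.

The product $F_\emptyset$ telescopes to $(q^{r_1}u-Q)(q^{r_2}u+1)/\bigl([r](u-Q)(u+1)\bigr)$. Adding the boxes of $\lambda$ one at a time, and writing $c=c(\square)$, we get
$$\rho(u)F_\lambda(u)=\Bigl(\zeta+(q-1)\frac{\eta u+Q}{(u-Q)(u+1)}\Bigr)\prod_{\square\in\lambda}\frac{(u-c)^2}{(u-qc)(u-q^{-1}c)} .$$
The value at $u=0$ is $\zeta-(q-1)$, which gives (A). The coefficient of $u^{-1}$ at infinity is $(q-1)\bigl(\eta+(1-q^{-1})\zeta s(\lambda)\bigr)$, which gives (C). Now apply Lemma 2 with parameters $(\zeta,\eta)$. ∎

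### 4.2. Numerical values of $q$ and $Q$

*Theorem 1 holds at every point $(q_0,Q_0)\in\mathbb C^\times\times\mathbb C$ at which $H_N$ is semisimple and $[r]\ne0$. In particular, the rational functions $W_\lambda$ with $|\lambda|=N$ are regular there.*

Let $A$ be the local ring of $\mathbb C[q,Q]$ at such a point. By Tits' deformation theorem [GP, §§7.3–7.4], the $\chi_\lambda$ take values in $A$ on words in the generators, and they specialize to the distinct irreducible characters. The latter are linearly independent. So there are words $h_j$ for which the square matrix $(\chi_\lambda(h_j))$ is invertible over $A$.

Since $z,y\in A$, Lemma 4 below gives $\tau(h_j)\in A$. Hence all $W_\lambda$ lie in $A$. The Markov conditions for $\sum W_\lambda\chi_\lambda$ therefore specialize to $(q_0,Q_0)$, where Lemma 4 again gives uniqueness. ∎

## Appendix. Uniqueness of the Markov trace

This is the uniqueness statement of [GL], included for completeness. Work over any commutative ring $A$, with $q\in A^\times$ and $Q\in A$. Put $J_0=H_0$, and $J_n=H_n+H_ng_nH_n$ for $n\ge1$. Products of submodules denote linear spans.

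**Lemma 4.** *For $n\ge0$,*
$$H_{n+1}=J_n+A\,t'_0\cdots t'_n+[H_{n+1},H_{n+1}].$$
*Consequently a Markov trace with parameters $z,y\in A$ is unique and takes values in $A$.*

*Proof.* We first show by induction that $M=J_n+H_nL_{n+1}$ equals $H_{n+1}$. This is clear for $n=0$. For $n\geq 1$, the space $M$ is an $H_n$-bimodule containing $1$, so it suffices to show $g_nM\subset M$.

We have $g_nH_n\subset M$, and $g_nH_nL_{n+1}=g_nL_{n+1}H_n\subset M$ by (2). It remains to show $g_nH_ng_n\subset M$. Here $H_n=J_{n-1}+H_{n-1}L_n$ by induction, $g_n$ commutes with $H_{n-1}$, and $M$ contains
$$g_n^2,\qquad g_nL_ng_n=qL_{n+1},\qquad g_ng_{n-1}g_n=g_{n-1}g_ng_{n-1}\quad(n\ge2).$$
So $M=H_{n+1}$. By (3), it follows that $H_{n+1}=J_n+H_nt'_n$ for all $n$.

Fix $n$, and put $\pi_k=t'_k\cdots t'_n$ and $\pi_{n+1}=1$. For $0\le k\le n$ we then have
$$H_{k+1}\pi_{k+1}=J_k\pi_{k+1}+H_k\pi_k . \tag{6}$$
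The element $d=g_{k+1}\cdots g_n$ commutes with $H_k$. Since $g_i$ commutes with $t'_j$ for $i\ne j,j+1$, we have $d^{-1}t'_jd=t'_{j-1}\in H_n$ for $k<j\le n$. For $k\ge1$, the braid relations give $d^{-1}g_kd=eg_ne^{-1}$ with $e=g_k\cdots g_{n-1}\in H_n$.

Hence $d^{-1}J_k\pi_{k+1}d\subset J_n$, and so $J_k\pi_{k+1}\subset J_n+[H_{n+1},H_{n+1}]$. Applying (6) for $k=n,n-1,\dots,0$ proves the decomposition. The last assertion follows by induction on $n$, because $\tau(hg_nh')=z\,\tau(h'h)$ for $h,h'\in H_n$. ∎
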